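\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On isomorphisms of finite upper half plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite upper half planes, Ramanujan graphs, graph isomorphisms, the Beckman--Quarles theorem.
\newline\indent 2020 {\it Mathematics Subject Classification}. Primary 05C60, 11T60; Secondary 05C25, 20B25.}

\begin{abstract}
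Let $q$ be an odd prime power and let $\delta$ be a nonsquare in $\F_q$. The finite upper half plane graphs $X_q(\delta,a)$ with $a\in\F_q\setminus\{0,4\delta\}$ are Ramanujan graphs of degree $q+1$ on $q(q-1)$ vertices. In this paper we settle their isomorphism problem, which goes back to A. Terras and her collaborators. We prove that
$$X_q(\delta,a)\cong X_q(\delta,b)$$
if and only if $a/\delta$ and $b/\delta$ are conjugate over the prime field. In particular, the graphs are pairwise non-isomorphic when $q$ is prime. For $a\ne2\delta$ we also determine the automorphism group, and we show that if moreover $q>32$ then every self-map of the plane preserving the single distance $a$ is a semi-isometry. The corresponding results in characteristic two are obtained at the same time.
\end{abstract}
\maketitle

\section{Introduction}

Let $q=p^n>2$ be a power of a prime $p$, and let $K=\F_{q^2}$. For $z\in K$ we write $\bar z=z^q$ and $N(z)=z\bar z$. The set $H_q=K\setminus\F_q$ is called the {\it finite upper half plane}. This paper is concerned with the distance graphs on $H_q$.

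Suppose first that $q$ is odd, and fix a nonsquare $\delta\in\F_q$. In the early 1990s, A. Terras and her collaborators \cite{ACPTTV,CPTTV} introduced the distance
$$d(z,w)=\frac{N(z-w)}{yy'}\qquad\big(z=x+y\sqrt\delta,\ w=x'+y'\sqrt\delta\in H_q\big)$$
and the graph $X_q(\delta,a)$ on $H_q$ in which $z$ and $w$ are adjacent when $d(z,w)=a$. For $a\ne0,4\delta$ this graph is connected and $(q+1)$-regular. Its eigenvalues are character sums, by work of J. Soto-Andrade and R. Evans (cf. \cite{E94} and \cite{T}). Weil's bound and the estimates of N. M. Katz \cite{K93} then show that it is a Ramanujan graph. The case of even $q$ was treated by J. Angel \cite{A}, Evans \cite{E95} and Katz \cite{K95}.

A. Medrano, P. Myers, H. M. Stark and Terras \cite{MMST} showed that the analogous Euclidean graphs fall into at most three isomorphism classes for a given field and dimension. For the upper half plane, in contrast, different distances appeared to give different graphs, and this was left to be proved (see \cite{CPTTV}, \cite{MMST} and \cite[Chapters 5 and 19]{T}). We know of no earlier solution to this problem, even for prime $q$.

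To treat all characteristics together, we use the cross-ratio
\begin{equation}\label{1.1}
\rho(z,w)=\frac{(z-w)(\bar z-\bar w)}{(z-\bar w)(\bar z-w)}=\frac{N(z-w)}{N(z-\bar w)}\in\F_q\cup\{\infty\}.
\end{equation}
For $r\in\F_q\setminus\{0,1\}$, let $X_q(r)$ be the graph on $H_q$ in which $z$ and $w$ are adjacent when $\rho(z,w)=r$. Since $N(z-\bar w)=N(z-w)-(z-\bar z)(w-\bar w)$, for odd $q$ we have
\begin{equation}\label{1.2}
X_q(\delta,a)=X_q\Big(\frac a{a-4\delta}\Big),
\end{equation}
and $a=2\delta$ corresponds to $r=-1$. By the same identity, for even $q$ the graphs $X_q(r)$ are the $(q+1)$-regular graphs of \cite{A} and \cite{E95}.

Here is our answer to the isomorphism problem.

\begin{theorem}\label{Th1.1}
Let $r,r'\in\F_q\setminus\{0,1\}$. Then $X_q(r)\cong X_q(r')$ if and only if $r'=r^{p^j}$ for some integer $j\ge0$. Hence the graphs $X_q(r)$ form exactly
\begin{equation}\label{1.3}
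\frac1n\sum_{j=1}^np^{\gcd(j,n)}-2
\end{equation}
isomorphism classes.
\end{theorem}

In the original notation this reads as follows.

\begin{corollary}\label{Cor1.1}
Let $q$ be odd and let $a,b\in\F_q\setminus\{0,4\delta\}$. Then $X_q(\delta,a)\cong X_q(\delta,b)$ if and only if $a/\delta$ and $b/\delta$ are conjugate over $\F_p$. In particular, for each odd prime $p$ the $p-2$ Ramanujan graphs $X_p(\delta,a)$ are pairwise non-isomorphic.
\end{corollary}

By a {\it semi-isometry} of $H_q$ we mean a map
\begin{equation}\label{1.4}
z\mapsto g(z^\sigma)\qquad\big(g\in\PGL_2(\F_q),\ \sigma\in\Aut K\big).
\end{equation}
It changes $\rho$ into $\rho^\sigma$, so it is an isomorphism from $X_q(r)$ onto $X_q(r^\sigma)$. Theorem 1.1 rests on the fact that there are no other isomorphisms when $r\ne-1$. (For even $q$ this restriction is vacuous.)

\begin{theorem}\label{Th1.2}
Let $r,r'\in\F_q\setminus\{0,1\}$ with $r\ne-1$. Then every isomorphism from $X_q(r)$ onto $X_q(r')$ is a semi-isometry. In particular,
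$$\Aut X_q(r)\cong\PGL_2(\F_q)\rtimes\Gal\big(K/\F_p(r)\big),$$
which has order $2q(q^2-1)[\F_q:\F_p(r)]$.
\end{theorem}

In 1953, F. S. Beckman and D. A. Quarles \cite{BQ} proved that any self-map of the Euclidean plane preserving the unit distance is an isometry. For analogues in affine spaces over finite fields, see F. Rad\'o \cite{R}. Our last theorem is a result of this kind for $H_q$. No injectivity is assumed.

\begin{theorem}\label{Th1.3}
Let $q>32$ and $r\in\F_q\setminus\{0,\pm1\}$. Let $f:H_q\to H_q$ be any map such that
$$\rho(z,w)=r\ \Longrightarrow\ \rho(f(z),f(w))=r.$$
Then $f$ is a semi-isometry.
\end{theorem}

\begin{remark}
The value $r=-1$ has to be excluded in Theorems 1.2 and 1.3. Indeed, $z$ and $\bar z$ have the same neighbours in $X_q(-1)$, so this graph has at least $2^{q(q-1)/2}$ automorphisms, as well as non-injective endomorphisms. We do not determine its full automorphism group. Nor do we decide for which $q\le32$ Theorem 1.3 holds, or whether the spectrum alone determines the isomorphism class of $X_q(r)$.
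\end{remark}

Our main tool is a transport along edges, defined by completing quadrangles. Transport around closed walks generates a group between $\PSL_2(\F_q)$ and $\PGL_2(\F_q)$, and so the abstract graph remembers that the neighbours of a vertex form a projective line. The idea that completing rhombi along a closed polygon gives a fractional linear monodromy is familiar from the discrete bicycle transformation (see S. Tabachnikov and E. Tsukerman \cite{TT}).

Section 2 contains the proof of Theorem 1.2. Theorem 1.1 and its corollary are derived in Section 3, and Theorem 1.3 is proved in Section 4.

\section{Proof of Theorem 1.2}

It is convenient to pass to a disc model. Fix $z_0\in H_q$. The map $z\mapsto(z-z_0)/(z-\bar z_0)$ sends $\PP^1(\F_q)$ onto $U=\{\zeta\in K:\ N(\zeta)=1\}$, and we use it to identify $H_q$ with
$$D=\PP^1(K)\setminus U.$$
The conjugation $z\mapsto\bar z$ becomes $\iota(x)=1/\bar x$, and \eqref{1.1} gives
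\begin{equation}\label{2.1}
\rho(x,y)=\frac{N(x-y)}{N(1-\bar xy)}\quad(x,y\ne\infty),\qquad\rho(x,\iota y)=\frac1{\rho(x,y)}.
\end{equation}
The group $\PGL_2(\F_q)$ becomes the stabilizer $G$ of $U$ in $\PGL_2(K)$, and it commutes with $\iota$. The semi-isometries become the maps $x\mapsto g(x^\sigma)$ with $g\in G$ and $\sigma\in\Aut K$.

The group $G$ contains $x\mapsto1/x$ and the maps
$$h_c(x)=\frac{c-x}{1-\bar cx}\qquad(c\in K,\ N(c)\ne1).$$
Here $h_c^2=1$ and $h_c(0)=c$, so $G$ is transitive on $D$. An element of $G$ fixing $0$ also fixes $\iota(0)=\infty$. Thus the stabilizer of $0$ consists of the {\it rotations} $x\mapsto\zeta x$ with $\zeta\in U$.

Let $r\in\F_q\setminus\{0,1\}$, and put $X=X_q(r)$ and $s=1+r$. We denote by $S(z)$ the set of neighbours of a vertex $z$, and we set
$$S=S(0)=\{w\in K:\ N(w)=r\}.$$
The rotations act simply transitively on $S$. Hence $X$ is $(q+1)$-regular, and $G$ acts simply transitively on the ordered pairs of adjacent vertices.

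\begin{lemma}\label{Lem2.1}
Let $w\in S$.

{\rm (i)} An element $x\in K^*$ is a vertex adjacent to $w$ if and only if
\begin{equation}\label{2.2}
w^2-sxw+rx/\bar x=0.
\end{equation}
The vertex $\infty$ is adjacent to $w$ if and only if $r=-1$.

{\rm (ii)} Suppose that $r\ne-1$. Then $u\mapsto(u+w)/s$ is a bijection from $S$ onto $S(w)$, and
\begin{equation}\label{2.3}
S(u)\cap S(w)=\Big\{0,\ \frac{u+w}s\Big\}\qquad\text{for all}\ u\in S\setminus\{w\}.
\end{equation}
Any two distinct vertices of $X$ have at most two common neighbours.
\end{lemma}

\begin{proof}
(i) Consider the equation
\begin{equation}\label{2.4}
N(x-w)=rN(1-\bar wx).
\end{equation}
Its two sides cannot both vanish, because $N(w)\ne1$. For $x\in U$ we have $N(x-w)=N(1-\bar wx)$, so no $x\in U$ is a solution. Therefore \eqref{2.4} holds exactly when $x\in D$ and $\rho(w,x)=r$. Expanding \eqref{2.4} and dividing by $1-r$, we get
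$$sx\bar x=\bar xw+x\bar w.$$
As $\bar w=r/w$, this is equivalent to \eqref{2.2}. The last assertion holds since $\rho(w,\infty)=1/r$.

(ii) Let $u\in S$ and $x=(u+w)/s$. If $x=0$ then $x\in S(w)$. Otherwise $\bar x=rx/(uw)$, so $rx/\bar x=uw$ and \eqref{2.2} holds. This gives $q+1$ distinct neighbours of $w$, hence all of them.

Now let $u\ne w$. Both elements on the right of \eqref{2.3} are common neighbours of $u$ and $w$. Conversely, a common neighbour $x\ne0$ lies in $K^*$, and by (i) the roots of $T^2-sxT+rx/\bar x$ are $u$ and $w$. So $sx=u+w$. The final assertion follows on moving a common neighbour to $0$ by an element of $G$.
\end{proof}

\begin{lemma}\label{Lem2.2}
Any two vertices of $X$ are joined by a walk of length four. In particular, $X$ is connected and has a closed walk of length five starting at $0$.
\end{lemma}

\begin{proof}
Each $w\in S$ has at least $q-1$ neighbours in $K^*$. By \eqref{2.2}, each $x\in K^*$ is adjacent to at most two elements of $S$. So the walks of length two from $0$ have at least $(q^2-1)/2$ distinct endpoints, which is more than half of the $q(q-1)$ vertices. By transitivity the same is true for every starting vertex. Any two of these sets of endpoints therefore meet.
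\end{proof}

Let $P$ be the stabilizer of $S$ in $\PGL_2(K)$. If $N(c)=r$, then $x\mapsto cx$ maps $U$ onto $S$ and conjugates $G$ to $P$. Thus $P$ acts on $S$ as $\PGL_2(\F_q)$ acts on $\PP^1(\F_q)$, and we regard $P$ as a permutation group on $S$. The stabilizer of the set $\{0,\infty\}$ in $P$ is
$$\Delta=\{x\mapsto\zeta x:\ \zeta\in U\}\cup\{x\mapsto\zeta r/x:\ \zeta\in U\}.$$
The first assertion below is classical, but it also follows quickly from Lemma 2.2.

\begin{lemma}\label{Lem2.3}
The group $\Delta$ is a maximal subgroup of $P$. Each element of $\Delta$ agrees on $S$ with a semi-isometry which is an automorphism of $X$ fixing $0$.
\end{lemma}

\begin{proof}
For the first assertion we may conjugate $P$ to $G$. Let $L$ be a subgroup of $G$ properly containing the stabilizer of $\{0,\infty\}$. Since $G$ commutes with $\iota$, some $g\in L$ has $g(0)\notin\{0,\infty\}$. Put $r_0=N(g(0))\in\F_q\setminus\{0,1\}$. As $L$ contains the rotations, the $L$-orbit of $0$ contains all neighbours of $0$ in $X_q(r_0)$. So this orbit is closed under adjacency, and it equals $D$ by Lemma 2.2. Since $L$ also contains the stabilizer of $0$, we have $L=G$.

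For the second assertion, take the maps $x\mapsto\zeta x$ and $x\mapsto\zeta\bar x$.
\end{proof}

In the rest of this section we assume $r\ne-1$, which forces $q\ge4$. For adjacent vertices $z$ and $w$ we define a map
$$\tau_{z,w}:S(z)\to S(w)$$
as follows. For $u\in S(z)\setminus\{w\}$, let $\tau_{z,w}(u)$ be the common neighbour of $u$ and $w$ different from $z$ if there is one, and let it be $z$ otherwise. Let $\tau_{z,w}(w)$ be the only element of $S(w)$ not obtained in this way. By Lemma 2.1(ii) and the transitivity of $G$, this is a well-defined bijection, and
\begin{equation}\label{2.5}
\tau_{0,w}(u)=\frac{u+w}s\qquad\text{for all}\ u,w\in S.
\end{equation}
The definition refers to the graph only. Hence any isomorphism $f$ from $X$ onto a graph $X'$ satisfies
\begin{equation}\label{2.6}
f\circ\tau_{z,w}=\tau'_{f(z),f(w)}\circ f\qquad\text{on}\ S(z),
\end{equation}
where primes mark the objects attached to $X'$. Taking $f\in G$ and using \eqref{2.5}, we see that each $\tau_{z,w}$ is the restriction of an element of $\PGL_2(K)$.

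The {\it holonomy} of a closed walk $0,z_1,\ldots,z_l,0$ is the permutation
$$\tau_{z_l,0}\circ\cdots\circ\tau_{z_1,z_2}\circ\tau_{0,z_1}$$
of $S$. These permutations form a subgroup of $P$, which we denote by $\Hol(X)$.

\begin{lemma}\label{Lem2.4}
Let $u,w\in S$ with $u\ne\pm w$, and put
$$\kappa=\frac r{(1+r)^2}\qquad\text{and}\qquad e=\kappa\,\frac{u+w}{uw}.$$
Then the holonomy $M(u,w)$ of the closed walk $0,w,(u+w)/s,u,0$ is the fractional linear map with matrix $A^2$, where
\begin{equation}\label{2.7}
A=\begin{pmatrix}eu-1&euw\\-e&1-ew\end{pmatrix}.
\end{equation}
Writing $A^2=(b_{ij})$, we have $b_{21}\ne0$ and
\begin{equation}\label{2.8}
\frac{b_{11}-b_{22}}{b_{21}}=\frac{2uw}{\kappa(u+w)}-(u+w).
\end{equation}
\end{lemma}

\begin{proof}
First observe that
$$h_u\tau_{0,u}(y)=\frac{ru-y}{1-\bar uy}.$$
This map has a matrix of trace zero, so its square is the identity. Since $h_u$ interchanges $0$ and $u$, we get from \eqref{2.6} that
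$$\tau_{u,0}=h_u\tau_{0,u}h_u=\tau_{0,u}^{-1},\qquad\text{i.e.,}\quad\tau_{u,0}(y)=sy-u.$$

Let $x=(u+w)/s$ and $h=h_x$. Then
$$h(w)=\frac{u-rw}{1-\bar uw}=u,$$
so $h$ interchanges $0$ with $x$, and $w$ with $u$. By \eqref{2.6} we have $\tau_{x,u}=h\tau_{0,w}h$ and $\tau_{w,x}=h\tau_{u,0}h$. Hence
$$M(u,w)=\tau_{u,0}\,\tau_{x,u}\,\tau_{w,x}\,\tau_{0,w}=(\tau_{u,0}\,h\,\tau_{0,w})^2.$$
As $\bar x/s=e$, we find that
$$\tau_{u,0}\,h\,\tau_{0,w}(y)=\frac{u-y}{1-e(y+w)}-u=\frac{(eu-1)y+euw}{-ey+1-ew}.$$
This proves the first assertion.

Finally, $\tr A=e(u-w)\ne0$ and $A^2=(\tr A)A-(\det A)I$. Thus
$$b_{21}=-e\tr A\ne0\qquad\text{and}\qquad b_{11}-b_{22}=(e(u+w)-2)\tr A,$$
which gives \eqref{2.8}.
\end{proof}

We need some classical facts valid for $q\ge4$ (cf. \cite[Section 3.3]{W}). The group $\PSL_2(\F_q)$ is nonabelian simple, it lies in every nontrivial normal subgroup of $\PGL_2(\F_q)$, and its automorphism group is $\mathrm{P\Gamma L}_2(\F_q)$. Being doubly transitive on $\PP^1(\F_q)$, it has trivial centralizer in the symmetric group on this set. So its normalizer in that symmetric group is $\mathrm{P\Gamma L}_2(\F_q)$.

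\begin{lemma}\label{Lem2.5}
The commutator subgroup of $\Hol(X)$ is the subgroup $\PSL_2(\F_q)$ of $P$.
\end{lemma}

\begin{proof}
Fix $w\in S$. The right-hand side of \eqref{2.8} vanishes for at most two values of $u$, while at least $q-1\ge3$ elements $u\in S$ differ from $\pm w$. So we can choose $u$ with $b_{21}\ne0$ and $b_{11}\ne b_{22}$. Then $A^2$ is neither diagonal nor antidiagonal, and hence $\Hol(X)\not\subseteq\Delta$.

By \eqref{2.6} and the second assertion of Lemma 2.3, $\Delta$ normalizes $\Hol(X)$. Thus $\Hol(X)\Delta$ is a group properly containing $\Delta$, and it equals $P$ by maximality. It follows that $\Hol(X)$ is a nontrivial normal subgroup of $P$. So it lies between $\PSL_2(\F_q)$ and $P$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Let $f$ be an isomorphism from $X=X_q(r)$ onto $X'=X_q(r')$. In $X_q(-1)$ the vertices $0$ and $\infty$ have $q+1>2$ common neighbours, so $r'\ne-1$ by Lemma 2.1(ii). We are free to compose $f$ with semi-isometries on either side, replacing $r$ or $r'$ by a conjugate when necessary. In particular we may assume $f(0)=0$.

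By \eqref{2.6}, the bijection $f:S\to S'$ conjugates $\Hol(X)$ to $\Hol(X')$. By Lemma 2.5 it therefore conjugates $\PSL_2(\F_q)\subseteq P$ to $\PSL_2(\F_q)\subseteq P'$. Identify $S$ and $S'$ with $\PP^1(\F_q)$ through elements of $\PGL_2(K)$. Then $f|_S$ becomes an element of $\mathrm{P\Gamma L}_2(\F_q)$. Since automorphisms of $\F_q$ extend to $K$, there are $F\in\PGL_2(K)$ and $\sigma\in\Aut K$ with $f(u)=F(u^\sigma)$ for all $u\in S$. After composing $f$ with $x\mapsto x^{\sigma^{-1}}$, we may assume that $f=F$ on $S$.

By \eqref{2.3}, two distinct elements $u,w\in S$ have a second common neighbour precisely when $u\ne-w$. In that case $f$ carries the quadrangle of Lemma 2.4 to the one attached to $F(u)$ and $F(w)$, so
\begin{equation}\label{2.9}
F\,M(u,w)\,F^{-1}=M'(F(u),F(w)).
\end{equation}
This is an identity in $\PGL_2(K)$ because $|S'|\ge3$.

We claim that $F$ preserves $\{0,\infty\}$ and that $\kappa'=\kappa$. Once the first part is known, we may assume that
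\begin{equation}\label{2.10}
F(y)=cy\qquad\text{for some}\ c\in K^*.
\end{equation}
Indeed, if $F$ interchanges $0$ and $\infty$, we follow $f$ by the automorphism $x\mapsto\bar x$ of $X'$, which acts on $S'$ as $x\mapsto r'/x$.
\medskip

{\it Case} 1. $q$ is odd.
\smallskip

The vertex $-u$ is the only element of $S\setminus\{u\}$ having just one common neighbour with $u\in S$. So $F(-u)=-F(u)$ on $S$, and $F$ commutes with $y\mapsto-y$. Therefore $F$ preserves the set $\{0,\infty\}$ of fixed points of this map, and we may assume \eqref{2.10}. Conjugation by $y\mapsto cy$ multiplies the left-hand side of \eqref{2.8} by $c$. Thus, for $u\ne\pm w$, \eqref{2.9} yields
$$c\Big(\frac{2uw}{\kappa(u+w)}-(u+w)\Big)=\frac{2cuw}{\kappa'(u+w)}-c(u+w),$$
and so $\kappa'=\kappa$.
\medskip

{\it Case} 2. $q$ is even.
\smallskip

Let $u,w\in S$ be distinct. The column vectors $(u,1)^T$ and $(w,1)^T$ are eigenvectors of the matrix \eqref{2.7}, with eigenvalues $1+e(u+w)$ and $1$ respectively. So $M(u,w)$ fixes $u$ and $w$, and the ratio of its eigenvalues at these points is $(1+e(u+w))^2$. This ratio is invariant under conjugation, and squaring is injective on $K$. Hence \eqref{2.9} gives
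\begin{equation}\label{2.11}
\kappa\,\frac{(u+w)^2}{uw}=\kappa'\,\frac{(F(u)+F(w))^2}{F(u)F(w)}.
\end{equation}
Write $F(y)=(\alpha y+\beta)/(\gamma y+\varepsilon)$ and $R(y)=(\alpha y+\beta)(\gamma y+\varepsilon)$. Then \eqref{2.11} becomes
$$\frac{R(u)}u\cdot\frac{R(w)}w=\frac{\kappa'}\kappa(\alpha\varepsilon-\beta\gamma)^2\ne0.$$
As this holds for all distinct $u,w\in S$ and $|S|\ge5$, the function $R(u)/u$ is constant on $S$. Since $\deg R\le2$, we obtain $\alpha\gamma=\beta\varepsilon=0$, so $F$ preserves $\{0,\infty\}$. Now \eqref{2.10} and \eqref{2.11} give $\kappa'=\kappa$.
\medskip

The claim is proved. As $1/\kappa=r+r^{-1}+2$, we have $r'=r$ or $r'=1/r$. Note also that $r'=N(c)r$ by \eqref{2.10}.

Suppose that $r'=1/r$. Then $cr\in U$ and $cu=cr\cdot\iota(u)$ for $u\in S$. After following $f$ by a rotation, we have $f(0)=0$ and $f=\iota$ on $S$. By \eqref{2.1}, $\iota$ is an automorphism of $X'$ and $S'(\iota x)=S(x)$ for every vertex $x$. So the definition of the maps $\tau$ shows that
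$$\tau'_{z,\iota w}(\iota u)=\tau_{z,w}(u)\qquad\text{for all}\ u,w\in S(z).$$
Assume that $f(z)=\iota^jz$ and that $f=\iota^{j+1}$ on $S(z)$. For $u,w\in S(z)$, we then get from \eqref{2.6} that
$$f(\tau_{z,w}(u))=\tau'_{\iota^jz,\,\iota^{j+1}w}(\iota^{j+1}u)=\iota^j\tau_{z,w}(u).$$
Thus $f(w)=\iota^{j+1}w$, and $f=\iota^{j+2}$ on $S(w)$. By induction, $f(z)=\iota^jz$ whenever $z$ is the endpoint of a walk of length $j$ from $0$. The closed walk of length five in Lemma 2.2 now gives $f(0)=\iota(0)=\infty$, a contradiction.

Therefore $r'=r$ and $c\in U$. So $f$ agrees with the rotation $x\mapsto cx$ at $0$ and on $S$. By \eqref{2.6}, two automorphisms which agree at $z$ and on $S(z)$ also agree on $S(w)$ for every $w\in S(z)$. Since $X$ is connected, $f$ is this rotation. This proves the first assertion of the theorem.

The map \eqref{1.4} is an automorphism of $X$ if and only if $r^\sigma=r$. It remains to check that different pairs $(g,\sigma)$ give different maps. If $x\mapsto g(x^\sigma)$ is the identity on $D$, then $g$ is a rotation $x\mapsto\zeta x$, so $\sigma$ fixes every quotient of two elements of $K^*\setminus U$. As $q\ge4$, this set contains more than half of $K^*$, and every element of $K^*$ is such a quotient. Hence $\sigma=1$ and $\zeta=1$.
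\end{proof}

\section{Proofs of Theorem 1.1 and Corollary 1.1}

\begin{proof}[Proof of Theorem 1.1]
If $r'=r^{p^j}$, then $z\mapsto z^{p^j}$ is an isomorphism from $X_q(r)$ onto $X_q(r')$.

Conversely, suppose that $X_q(r)\cong X_q(r')$. There is nothing to prove if $r=r'=-1$, so by symmetry we may assume $r\ne-1$. By Theorem 1.2 an isomorphism has the form \eqref{1.4}, and hence $r'=r^\sigma$ for some $\sigma\in\Aut K$.

The isomorphism classes thus correspond to the orbits of $\Gal(\F_q/\F_p)$ on $\F_q\setminus\{0,1\}$. The map $r\mapsto r^{p^j}$ has $p^{\gcd(j,n)}-2$ fixed points in this set, so \eqref{1.3} follows from the orbit-counting lemma.
\end{proof}

\begin{proof}[Proof of Corollary 1.1]
By \eqref{1.2} we have $X_q(\delta,a)=X_q(t/(t-4))$ with $t=a/\delta$. The map $t\mapsto t/(t-4)$ is an invertible fractional linear map defined over $\F_p$. So two values of $t$ are conjugate over $\F_p$ exactly when their images are, and Theorem 1.1 applies.
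\end{proof}

\section{Proof of Theorem 1.3}

We now use the character sum estimates mentioned in Section 1, in the following form.

\begin{lemma}\label{Lem4.1}
Let $r\in\F_q\setminus\{0,1\}$. Every eigenvalue $\lambda\ne q+1$ of the adjacency matrix of $X_q(r)$ satisfies $|\lambda|\le2\sqrt q$.
\end{lemma}

\begin{remark}
For odd $q$, see \cite{E94}, \cite{K93} and \cite{T}. For even $q$, see \cite{A}, \cite{E95} and \cite{K95}. Note that $-(q+1)$ is not an eigenvalue, by Lemma 2.2.
\end{remark}

An {\it endomorphism} of a graph is a self-map of its vertex set which sends edges to edges. The averaging argument in the next lemma is standard in the theory of cores of transitive graphs (cf. \cite[Section 6.13]{GR}).

\begin{lemma}\label{Lem4.2}
Let $\pi$ be an idempotent endomorphism of $X=X_q(r)$ whose image has the least possible size among all endomorphisms, and let $C$ be the subgraph induced on that image. Then $C$ is connected and regular of some degree $k\ge1$, and $m=(q+1)/k$ is an integer. Moreover, for every vertex $z$ of $X$ and every neighbour $y$ of $\pi(z)$ in $C$, we have
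\begin{equation}\label{4.1}
|\{u\in S(z):\ \pi(u)=y\}|=m.
\end{equation}
\end{lemma}

\begin{proof}
Since $X$ is connected and has an edge, the same is true of $C$. For $g\in G$, the map $\pi g$ is injective on $C$, as otherwise $\pi g\pi$ would have a smaller image than $\pi$. So $\pi g$ restricts to a bijective endomorphism of the finite graph $C$, that is, to an automorphism.

Fix a vertex $v$ of $C$, and let $k$ be its degree in $C$. There are $q+1$ elements $g\in G$ with $g(v)=z$. For each of them, $\pi g$ maps the neighbours of $v$ in $C$ bijectively onto the neighbours of $\pi(z)$ in $C$. In particular, $C$ is $k$-regular.

It also follows that there are exactly $q+1$ pairs $(g,v')$ such that $g(v)=z$, the vertex $v'$ is a neighbour of $v$ in $C$, and $\pi g(v')=y$. On the other hand, for each such neighbour $v'$ and each $u\in S(z)$, exactly one $g\in G$ sends $(v,v')$ to $(z,u)$. So the number of pairs is also $k$ times the left-hand side of \eqref{4.1}.
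\end{proof}

\begin{proof}[Proof of Theorem 1.3]
The map $f$ is an endomorphism of $X=X_q(r)$. If it is bijective, then it is an automorphism and Theorem 1.2 applies. Suppose that it is not bijective. Choose an endomorphism with smallest image, and let $\pi$ be an idempotent power of it. Let $C$, $k$ and $m$ be as in Lemma 4.2. Then $C\ne X$. Since $X$ is connected and $(q+1)$-regular, we have $k<q+1$, and hence $m\ge2$ and $k\le(q+1)/2$. Note that $q\ge37$, as $q$ is a prime power.

We first show that $k\le4$. Let $\Phi$ be a fibre of $\pi$ and let $v\in\Phi$. By \eqref{4.1}, each neighbour of $v$ has exactly $m$ neighbours in $\Phi$. So there are $(q+1)(m-1)$ walks of length two from $v$ to $\Phi\setminus\{v\}$. By Lemma 2.1(ii), at most two of them have the same endpoint. Thus
$$|\Phi|>\frac{(q+1)(m-1)}2.$$
Counting walks of length two inside $C$ in the same way, we get $|C|\ge1+k(k-1)/2$. Summing over the $|C|$ fibres, we obtain
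$$q(q-1)>\frac{(q+1)(m-1)(k^2-k+2)}4=\frac{q+1}4\,(q+1-k)\Big(k-1+\frac2k\Big),$$
and hence
\begin{equation}\label{4.2}
(q+1-k)\Big(k-1+\frac2k\Big)<4(q-1).
\end{equation}
If $k=5$, the left-hand side of \eqref{4.2} equals $22(q-4)/5$. If $6\le k\le(q+1)/2$, it exceeds $(q+1-k)(k-1)\ge5(q-5)$. Both possibilities contradict \eqref{4.2} for $q\ge37$. So $k\le4$.

Let $\lambda$ be the least eigenvalue of $C$. As $C$ has an edge, $\lambda\le-1$. If $k=4$, then $C$ is not complete, because two vertices of $K_5$ have three common neighbours. Being connected, $C$ then contains an induced path on three vertices, and $\lambda\le-\sqrt2$ by interlacing. In all cases $\lambda\le-k/3$.

Let $\psi$ be an eigenfunction of $C$ with eigenvalue $\lambda$. By \eqref{4.1},
$$\sum_{u\in S(z)}\psi(\pi(u))=m\lambda\,\psi(\pi(z))\qquad\text{for every vertex}\ z\ \text{of}\ X.$$
So $X$ has the eigenvalue
$$m\lambda\le-\frac{q+1}3<-2\sqrt q,$$
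where the last inequality holds since $q\ge37$. This contradicts Lemma 4.1, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. Angel, {\it Finite upper half planes over finite fields}, Finite Fields Appl. {\bf 2} (1996), 62--86.

\bibitem{ACPTTV} J. Angel, N. Celniker, S. Poulos, A. Terras, C. Trimble and E. Velasquez, {\it Special functions on finite upper half planes}, Contemp. Math. {\bf 138} (1992), 1--26.

\bibitem{BQ} F. S. Beckman and D. A. Quarles, {\it On isometries of Euclidean spaces}, Proc. Amer. Math. Soc. {\bf 4} (1953), 810--815.

\bibitem{CPTTV} N. Celniker, S. Poulos, A. Terras, C. Trimble and E. Velasquez, {\it Is there life on finite upper half planes?}, Contemp. Math. {\bf 143} (1993), 65--88.

\bibitem{E94} R. Evans, {\it Character sums as orthogonal eigenfunctions of adjacency operators for Cayley graphs}, Contemp. Math. {\bf 168} (1994), 33--50.

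\bibitem{E95} R. Evans, {\it Spherical functions for finite upper half planes with characteristic $2$}, Finite Fields Appl. {\bf 1} (1995), 376--394.

\bibitem{GR} C. Godsil and G. Royle, Algebraic Graph Theory, Grad. Texts in Math. 207, Springer, New York, 2001.

\bibitem{K93} N. M. Katz, {\it Estimates for Soto-Andrade sums}, J. Reine Angew. Math. {\bf 438} (1993), 143--161.

\bibitem{K95} N. M. Katz, {\it A note on exponential sums}, Finite Fields Appl. {\bf 1} (1995), 395--398.

\bibitem{MMST} A. Medrano, P. Myers, H. M. Stark and A. Terras, {\it Finite analogues of Euclidean space}, J. Comput. Appl. Math. {\bf 68} (1996), 221--238.

\bibitem{R} F. Rad\'o, {\it On mappings of the Galois space}, Israel J. Math. {\bf 53} (1986), 217--230.

\bibitem{TT} S. Tabachnikov and E. Tsukerman, {\it On the discrete bicycle transformation}, Publ. Mat. Urug. {\bf 14} (2013), 201--219.

\bibitem{T} A. Terras, Fourier Analysis on Finite Groups and Applications, London Math. Soc. Student Texts 43, Cambridge Univ. Press, Cambridge, 1999.

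\bibitem{W} R. A. Wilson, The Finite Simple Groups, Grad. Texts in Math. 251, Springer, London, 2009.

\end{thebibliography}

\end{document}
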